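\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\dr}{\partial}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\CP}{{\bf C}P^1}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Mt}{\tilde{M}}
\newcommand{\St}{\tilde{S}}
\newcommand{\Vt}{\tilde{V}}
\newcommand{\sigmat}{\tilde{\sigma}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{df}[prop]{Definition}
\newtheorem{pty}[prop]{Property}
\newtheorem{question}[prop]{Question}

\begin{document}

\title{Dihedral angles of ideal hyperbolic manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
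\maketitle

\begin{abstract}
Let $M$ be a compact 3-manifold with incompressible boundary whose interior
carries a convex co-compact hyperbolic metric. Schlenker proved that the
hyperbolic metrics on $M$ with convex, ideal polyhedral boundary are determined
by their dihedral angles, and he characterized the angles which occur. We give
a short proof in which the combinatorics and the angles stay fixed. A
cross-ratio identity shows that all solutions count with the same sign, so
their number is a degree. Deforming the skinning map reduces the computation of
this degree to an elementary problem about circles on a hyperbolic surface.

\bigskip

\begin{center} {\bf R\'esum\'e} \end{center}

Schlenker a montr\'e que les m\'etriques hyperboliques \`a bord poly\'edral
id\'eal convexe, sur une vari\'et\'e de dimension 3 \`a bord incompressible,
sont d\'etermin\'ees par leurs angles di\`edres, et il a caract\'eris\'e ces
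angles. Nous en donnons une preuve courte, \`a combinatoire et angles fix\'es.
Une identit\'e sur les birapports montre que le nombre de solutions est un
degr\'e, qu'une homotopie permet de calculer dans le cas fuchsien.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Ideal hyperbolic manifolds}

A convex ideal polyhedron in $H^3$ is determined by its dihedral angles, and
the possible angles are described by linear equations and inequalities. This is
due to Andreev \cite{andreev} for non-obtuse angles and to Rivin \cite{rivin96}
in general. Schlenker \cite{ideal} extended the result from the ball to
3-manifolds with incompressible boundary. Our purpose is to give a simpler
proof of his theorem.

Throughout, $M$ is a compact, connected, oriented 3-manifold with non-empty
incompressible boundary, whose interior admits a complete convex co-compact
hyperbolic metric. As in \cite[\S 8.4]{ideal}, the ball is set aside, so the
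components $S_1,\dots,S_k$ of $\dr M$ have genus at least $2$. (Orientability
is only a convenience, see section \ref{se:end}.) We fix a {\bf cellulation}
$\sigma$ of $\dr M$, that is, a decomposition into polygons with at least three
sides, and we write $V$ for its set of vertices.

\begin{df}
An {\bf ideal structure} on $(M,\sigma)$ is a hyperbolic metric on
$M\setminus V$ which identifies it with the convex hull of finitely many points
at infinity of a complete convex co-compact manifold $N$. The boundary of the
hull must be disjoint from the convex core of $N$, and its vertices, edges and
faces must be those of $\sigma$.
\end{df}

\begin{df}
A {\bf circuit} is the sequence of edges of $\sigma$ crossed by a closed path
of the dual graph which does not backtrack and is contractible in $M$. It is
{\bf elementary} if the path goes once around a vertex of $\sigma$.
\end{df}

\begin{thm}[{Schlenker \cite[Theorem 8.15]{ideal}}] \label{tm:main}
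Let $w$ be a function from the edges of $\sigma$ to $(0,\pi)$. There is an
ideal structure on $(M,\sigma)$ with exterior dihedral angles $w$ if and only
if:
\begin{enumerate}
\item the sum of $w$ over every elementary circuit equals $2\pi$;
\item the sum of $w$ over every other circuit is strictly larger than $2\pi$.
\end{enumerate}
This structure is unique up to isotopies of $M$ preserving $\sigma$.
\end{thm}

\subsection{Earlier proofs}

The proof in \cite{ideal} shows that the map from structures to angles is a
covering, and then counts its sheets. The local part uses the concavity of the
volume on an ideal triangulation of a finite cover. The global part moves
through different cellulations, and different numbers of vertices, until it
reaches a right-angled example to which Mostow rigidity applies. To connect
the cellulations it needs a separate theory of fuchsian polyhedra, developed in
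de Sitter space and completed by Rousset \cite{rousset}.

The sequel \cite{hyperideal} also allows hyperideal vertices. It works with
polyhedral cells instead of simplices, and it relies on the theorems of
Bao--Bonahon \cite{BB} and Rousset. When all vertices are strictly hyperideal,
Schlenker \cite{patterns} obtains the analogous statement from the work of
Bonahon and Otal \cite{BO}, hence from the deformation theory of
cone-manifolds. Compact polyhedral boundaries are treated by Prosanov
\cite{prosanov}.

In the proof below, $\sigma$ and $w$ never change. There is therefore no space
of angle assignments whose connectedness has to be proved, and no transition
between cellulations to analyse. We use no volume functional, no finite cover,
no cone-manifold, no Mostow rigidity, and no earlier theorem on the existence
or rigidity of polyhedra or circle patterns. The classical results that we
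quote, chiefly the Ahlfors--Bers parametrization, are listed in subsection
\ref{ss:tools}.

\subsection{The method and its sources}

The unknowns are a Kleinian group and the positions of the vertices on the
sphere. They form a complex manifold, and the dihedral angles are arguments of
cross-ratios, which are holomorphic functions on it. We show that all solutions
of the angle equations are non-degenerate and have the same sign. Their number
is thus the absolute value of a degree.

The equations on one boundary component $S_i$ only involve the quasi-fuchsian
group $\pi_1S_i$. The rest of $M$ enters through the conformal structure on the
opposite side of this group, that is, through Thurston's skinning map. We
deform that structure to the mirror image of $S_i$. The solutions stay in a
compact set, and at the end the equations split into fuchsian problems, each
with exactly one solution. This homotopy is the main new point.

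The other ingredients have precedents, although we prove them all.
\begin{itemize}
\item The necessity of the two conditions is Rivin's argument \cite{rivin93}.
\item The fuchsian case is known, see \cite{ideal,rousset} and
Bobenko--Springborn \cite{BS}. We use Thurston's radii \cite[ch.~13]{thurston},
the Perron method as in \cite{bowers}, and an Euler characteristic count as in
\cite{rivin03,BS}.
\item Compactness rests on a variant of the ring lemma of Rodin and Sullivan
\cite{RS}; see \cite{GYZ,SY} for related results on circle patterns. The idea
that colliding vertices produce a short circuit is in \cite[\S 8.1]{ideal}.
\item As in \cite{ideal}, we cut the manifold into polyhedra by the method of
Epstein and Penner \cite{EP}. The sign comes from Penner's skew form
\cite{penner}. Its positivity on tetrahedra goes back to Neumann--Zagier
\cite{NZ} and Choi \cite{choi}; see also David--Eynard \cite{DE}.
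\end{itemize}
Two recent preprints use degree theory on neighbouring questions. Li and Xiang
\cite{LX} propose a proof of the Kojima--Mizushima--Tan conjecture for circle
packings with the same counting scheme as ours: a common sign, obtained from
Penner's form, and a degree of absolute value one. They compute the degree by
changing the triangulation, and do not treat prescribed angles. Du, Li and Yu
\cite{DLY} use a degree to pass from a round disk to other domains, for
infinite Delaunay triangulations with no group action.

\subsection{Plan}

Section \ref{se:hulls} translates the problem into circle patterns and shows
that the conditions are necessary. Section \ref{se:fuchs} solves the fuchsian
problem, section \ref{se:compact} proves compactness, and section
\ref{se:sign} computes the sign. The count is made in section \ref{se:proof}.

\section{Circle patterns and convex hulls} \label{se:hulls}

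\subsection{Classical tools} \label{ss:tools}

We write $\cT$ for Teichm\"uller space, and a bar for the reversal of
orientation.

\begin{thm}[{Ahlfors, Bers, Marden \cite{AB,bers,marden}; see
\cite[ch.~8]{kapovich}}] \label{tm:AB}
The convex co-compact structures on the interior of $M$, up to isotopy, are
parametrized by their conformal structures at infinity $c\in\cT(\dr M)$. The
holonomy $\rho_c$ can be chosen holomorphic in $c$, and $c\mapsto[\rho_c]$ is
an injective immersion into the space of conjugacy classes of representations.
The components of the domain of discontinuity correspond equivariantly to the
boundary components of the universal cover $\Mt$, and $\rho_c$ is
quasi-fuchsian on each $\pi_1S_i$.
\end{thm}

For a closed surface $S$, the case of $S\times[0,1]$ gives the quasi-fuchsian
representations $\rho_{c,c'}$, with $(c,c')\in\cT(S)\times\cT(\overline S)$.
Let $\Omega_{c,c'}$ be the invariant Jordan domain with quotient $c$. It is a
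round disk when $c'=\overline c$. By \cite{AB}, nearby representations are
conjugate by homeomorphisms of $\CP$ close to the identity, and the unique
equivariant conformal map $\Omega_{c,c'}\to\Omega_{c,c''}$ depends continuously
on $(c,c',c'')$.

The next result serves only to pass from homotopy to isotopy.

\begin{thm}[{Waldhausen \cite[6.1 and 7.1]{waldhausen}}] \label{tm:W}
Consider a homotopy equivalence between compact, oriented, irreducible
3-manifolds with non-empty incompressible boundary. If it restricts to a
homeomorphism of the boundaries, it is homotopic relative to the boundary to a
homeomorphism, which is unique up to isotopy relative to the boundary.
\end{thm}

We also use two standard facts. First, a subset of $\cT(S)$ on which every
closed curve has bounded length is relatively compact \cite{FLP}. Second, let
$\cX$ be an oriented $n$-manifold, let $\cU\subset[0,1]\times\cX$ be open, and
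let $h:\cU\to\R^n$ be continuous with $h^{-1}(0)$ compact. Then the Brouwer
degree of $h(t,\cdot)$ over $0$ is independent of $t$.

\subsection{Configurations and patterns}

Let $S$ be a component of $\dr M$. Let $\sigmat$ be the lift of $\sigma$ to its
universal cover $\St$, with vertex set $\Vt$.

\begin{df}
A {\bf configuration} on $S$ is a triple $(c,c',z)$, where
$z:\Vt\to\Omega=\Omega_{c,c'}$ is injective and $\rho_{c,c'}$-equivariant. It
is {\bf fuchsian} if $c'=\overline c$. It is a {\bf pattern} if:
\begin{itemize}
\item the vertices of each face $f$ of $\sigmat$ are sent, in positive cyclic
order, to the boundary of an open round disk $D_f\subset\Omega\setminus z(\Vt)$;
\item when $f$ and $g$ are adjacent along $e$, the inner normals of $D_f$ and
$D_g$ make the angle $w(e)$ at the images of the ends of $e$.
\end{itemize}
\end{df}

Configurations are topologized by $(c,c')$ and the position of one lift of each
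vertex. We normalize the cross-ratio by
$$ X(z_1,z_2,z_3,z_4)=-\frac{(z_3-z_1)(z_4-z_2)}{(z_3-z_2)(z_4-z_1)}~,
\qquad\mbox{so that}\quad X(0,\infty,-1,\zeta)=1/\zeta~. $$

\begin{pty} \label{pt:local}
In a pattern, let $e$ be an edge from $v_1$ to $v_2$, with the face $f$ on its
left and $g$ on its right. Let $v_3$ and $v_4$ be other vertices of $f$ and $g$
respectively, and put $z_j=z(v_j)$. Then:
\begin{enumerate}
\item $\arg X(z_1,z_2,z_3,z_4)=w(e)$;
\item the closure of $D_f$ lies in $\Omega$, and contains no vertices except
those of $f$;
\item the disks of the faces around $v_2$ cover a punctured neighbourhood of
$z_2$.
\end{enumerate}
\end{pty}

\begin{proof}
Take $(z_1,z_2,z_3)=(0,\infty,-1)$. Then $D_f$ is the upper half-plane, and
$D_g$ is the half-plane on the left of the ray from $0$ through $z_4$. Since
$z_4\notin D_f$, we get $\arg z_4=-w(e)$, which is (1). The open arc of
$\dr D_f$ from $z_1$ to $z_2$ lies in $D_g$, and (2) follows. The disks around
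$v_2$ are half-planes whose successive normals turn in the same direction by
angles less than $\pi$. The complement of their union in $\C$ is therefore
bounded, which is (3).
\end{proof}

The proof of (3) does not use the fact that $z$ takes its values in $\Omega$.

\subsection{From patterns to ideal structures}

Let $\cX(M)$ be the set of pairs $x=(c,z)$, where $c\in\cT(\dr M)$ and $z$ is
an injective, $\rho_c$-equivariant map sending each vertex of $\dr\Mt$ into the
corresponding component of the domain of discontinuity. A choice of lifts of
the vertices makes $\cX(M)$ an open subset of $\cT(\dr M)\times(\CP)^V$, hence
a complex manifold.

Up to a M\"obius transformation, $x$ restricts on each $S_i$ to a configuration
$x_i=(c_i,c_i'(c),z_i)$. The map $c\mapsto(c_i'(c))_i$ is the skinning map, of
which we only need the continuity. Let $\cP(M)\subset\cX(M)$ be the set where
all the $x_i$ are patterns.

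Given $x$, let $G=\rho_c(\pi_1M)$ and let $\Lambda$ be its limit set. Let
$C\subset P\subset H^3$ be the closed convex hulls of $\Lambda$ and of the
image of $z$.

\begin{prop} \label{pr:dict}
The isotopy classes of ideal structures on $(M,\sigma)$ with angles $w$ are in
bijection with $\cP(M)$. The structure corresponding to $x$ is $P/G$. In
particular, $C$ lies in the interior of $P$.
\end{prop}

\begin{proof}
An ideal structure has a holonomy $\rho_c$ and vertices $z$. The planes of its
faces bound the required disks, so $(c,z)\in\cP(M)$.

Conversely, let $x\in\cP(M)$. By property \ref{pt:local}(2), the plane bounded
by $\dr D_f$ misses $C$, and supports $P$ exactly along the ideal polygon
spanned by the vertices of $f$. The union $\Sigma$ of these polygons is closed,
because $G$ acts properly discontinuously off $\Lambda$. It is open in $\dr P$,
because two polygons meet along each edge. Now the nearest point retraction
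maps the domain of discontinuity, with the vertices removed, continuously onto
$\dr P$. Each component contains some $D_f$, so its image meets $\Sigma$ and
hence lies in $\Sigma$. Thus $\dr P=\Sigma$.

Adding the ideal vertices to $P/G$ gives a compact irreducible manifold $M'$,
and $z$ extends to an equivariant cellular homeomorphism
$\dr\Mt\to\dr\Mt'$, unique up to equivariant cellular isotopy. Since $\Mt'$ is
contractible, this homeomorphism extends equivariantly to $\Mt$, uniquely up to
homotopy. By theorem \ref{tm:W}, there is exactly one isotopy class of ideal
structures which gives $x$.
\end{proof}

\subsection{Necessary conditions}

\begin{lemma} \label{lm:nec}
The angles of an ideal structure satisfy conditions (1) and (2) of theorem
\ref{tm:main}.
\end{lemma}

\begin{proof}
A small horosphere at a vertex cuts $P$ in a convex Euclidean polygon with
exterior angles $w(e)$. This gives (1).

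A circuit lifts to a closed path in the dual graph of $\dr P$, which contains a
simple closed subpath. So it suffices to prove (2) for a simple non-elementary
one, crossing edges $e_1,\dots,e_n$. By convexity $n\geq3$. The $e_j$ have no
common end, since otherwise the path would go once around it. Hence there is a
shortest closed polygon with vertices $y_j\in e_j$. Its two sides at $y_j$ lie
in the faces adjacent to $e_j$, and by minimality their directions differ by a
rotation of angle $w(e_j)$ about $e_j$. The polygon thus turns by at most
$w(e_j)<\pi$ at $y_j$, and in particular it does not lie in a geodesic.

The diagonals from $y_1$ give $n-2$ triangles, not all degenerate. By the
triangle inequality for angles, the sum of the angles of the polygon is at most
that of these triangles, which is less than $(n-2)\pi$. So the polygon turns by
more than $2\pi$ in total.
\end{proof}

From now on we assume conditions (1) and (2). We have to show that $\cP(M)$ is
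a single point.

\section{The fuchsian case} \label{se:fuchs}

In this section and the next, $S$ is a component of $\dr M$.

\begin{lemma} \label{lm:fuchs}
There is exactly one fuchsian pattern on $S$. It realizes $\sigmat$ as a tiling
of $H^2$ by convex polygons.
\end{lemma}

The proof needs two reformulations of the conditions on $w$.

\subsection{Two counting arguments}

For a set $F$ of edges, let $w(F)\in[0,\infty]$ be the sum of $w$ over $F$. For
$U\subset\Vt$, let $\delta U$ be the set of edges of $\sigmat$ with exactly one
end in $U$.

\begin{prop} \label{pr:cut}
No edge of $\sigmat$ is a loop. If $U$ and $\Vt\setminus U$ both have at least
two elements, then $w(\delta U)>2\pi$.
\end{prop}

\begin{proof}
Let $U$ be any non-empty proper subset. If $\delta U$ is infinite, so is
$w(\delta U)$. Otherwise the edges dual to $\delta U$ form a non-empty finite
graph with even degrees, which contains a simple closed path. So
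$w(\delta U)\geq2\pi$. For $U=\{v\}$, this and condition (1) exclude a loop at
$v$. If equality holds, then $\delta U$ is an elementary circuit $\delta\{v\}$,
and so $U$ or its complement is $\{v\}$.
\end{proof}

\begin{prop} \label{pr:faces}
Let $A$ be a non-empty set of faces of $\sigma$ in $S$, and let $E_A$ be the
set of their edges. Then
$$ \sum_{e\in E_A}(\pi-w(e))>\pi|A|~. $$
\end{prop}

\begin{proof}
We may assume that the union $Y$ of the closed faces in $A$ is connected. Let
$V_Y$ be its vertex set, and let $b$ be the sum of $w$ over the half-edges
which start in $V_Y$ and are not in $Y$. Condition (1) gives
$2\pi|V_Y|=2w(E_A)+b$, so that
$$ \sum_{e\in E_A}(\pi-w(e))-\pi|A|=\frac b2-\pi\chi(Y)~. $$
If $b=0$, then $Y$ contains the whole 1-skeleton and $\chi(Y)\leq\chi(S)<0$. If
$b>0$, then $Y$ has the homotopy type of a graph, and we are done unless it is
contractible. In that case $\chi(Y)=1$ and $Y$ lifts to $\St$. Proposition
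\ref{pr:cut}, applied to the vertices of a lift, gives $b>2\pi$.
\end{proof}

\subsection{Finding the radii}

\begin{proof}[Proof of lemma \ref{lm:fuchs}]
Give each face $f$ in $S$ a radius $r_f>0$. For an edge $e$ between $f$ and
$g$, consider the hyperbolic triangle with two sides of lengths $r_f,r_g$
enclosing the angle $w(e)$. Let $\alpha_{f,e}$ and $\alpha_{g,e}$ be its angles
at the other ends of these sides. Then
$$ \cot\alpha_{f,e}=\frac{\sinh r_f\coth r_g-\cosh r_f\cos w(e)}{\sin w(e)}~,
\qquad \alpha_{f,e}+\alpha_{g,e}=\pi-w(e)-\mbox{area}~. $$
So $\alpha_{f,e}$ is strictly decreasing in $r_f$ and increasing in $r_g$,
while $\alpha_{f,e}+\alpha_{g,e}$ is strictly decreasing in both. Let
$\Phi_f(r)$ be the sum of the $\alpha_{f,e}$ over the sides of $f$. We claim
that the system $\Phi_f=\pi$ has a unique solution.

If $r,r'$ are solutions and $A=\{f: r_f<r'_f\}$ is non-empty, a comparison edge
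by edge gives $\sum_A\Phi_f(r)>\sum_A\Phi_f(r')$, which is absurd. By symmetry
$r=r'$.

For existence, let $R$ be the set of all $r$ such that $\Phi_f(r)\leq\pi$ for
every $f$. It contains the large constant vectors. Take a sequence in $R$ which
minimizes $\sum r_f$ and converges, and let $A$ be the set of faces whose radii
tend to $0$. By the formulas above, $\sum_A\Phi_f$ tends to
$\sum_{E_A}(\pi-w(e))$. This limit is at most $\pi|A|$, so $A$ is empty by
proposition \ref{pr:faces}, and the minimum is attained. If $\Phi_f<\pi$ at the
minimum, we could decrease $r_f$ slightly and stay in $R$. This proves the
claim.

In a fuchsian pattern, identify $\Omega$ with $H^2$. By property
\ref{pt:local}(2) each $D_f$ is a hyperbolic disk, of some radius $r_f$. The
arc of $\dr D_f$ corresponding to a side $e$ is the one inside the neighbouring
disk, so its central angle is $2\alpha_{f,e}$. Hence $\Phi_f=\pi$. This
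determines the radii and the shapes of the faces, and so the pattern is unique.

Conversely, given the solution $r$, inscribe a polygon $Q_f$ with central
angles $2\alpha_{f,e}$ in a disk $D_f$ of radius $r_f$. Two adjacent polygons
fit along the common chord of two circles meeting at the angle $w(e)$. At an
end of this chord, the signed angles from the chord to the two radii add up to
$w(e)$. Each corner of $Q_f$ is the sum of two such signed angles, so the total
angle at a vertex is $\sum w(e)=2\pi$. The $Q_f$ therefore glue to a smooth
hyperbolic metric on $S$, and their lifts tile $H^2$.

It remains to see that no $D_f$ contains a vertex, which is Delaunay's
classical lemma. In the hyperboloid model, write $D_f=\{\ell_f<1\}$ with
$\ell_f$ linear. Let $\ell$ be the function on the future cone which equals
$\ell_f$ over $Q_f$. Near an edge it is $\min(\ell_f,\ell_g)$, since the other
vertices of $Q_g$ lie outside $D_f$. So $\ell$ is concave, and
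$\ell_f\geq\ell=1$ at every vertex.
\end{proof}

In particular, the vertices of each face of $\sigmat$ are distinct, and an edge
of $\sigmat$ is determined by its ends.

\section{Quasi-fuchsian patterns} \label{se:compact}

\subsection{The angle map}

Add diagonals to $\sigma$ to obtain a triangulation $\tau$ of $\dr M$, with
edge set $E$, and set $w=0$ on the diagonals. Lift an edge $e$ to an edge
$v_1v_2$, with adjacent positively oriented triangles $v_1v_2v_3$ and
$v_2v_1v_4$. For any configuration, put
$$ X_e=X(z(v_1),z(v_2),z(v_3),z(v_4))\in\C^*~,\qquad
\theta_e=\arg X_e\in\R/2\pi\Z~. $$
If a vertex $v$ is sent to $\infty$ and its successive neighbours to points
$b_j$, the cross-ratios of the edges at $v$ are $(b_j-b_{j-1})/(b_{j+1}-b_j)$.
Their product is $1$, so, counting loops twice,
\begin{equation} \label{eq:vertex}
\sum_{e\ni v}\theta_e=0 \pmod{2\pi}~.
\end{equation}

\begin{lemma} \label{lm:open}
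The patterns form an open subset of the set of configurations with $\theta=w$.
\end{lemma}

\begin{proof}
A pattern satisfies $\theta=w$ by property \ref{pt:local}(1). In a nearby
configuration with $\theta=w$, the cross-ratios of the diagonals are real, so
the vertices of each face $f$ lie in order on the boundary of a disk close to
$D_f$. The complement of $\Omega$, together with the other vertices, is a
compact set which moves continuously. By property \ref{pt:local}(2) it stays
disjoint from this disk. Only finitely many faces need to be checked, by
equivariance, and the angles between the disks are given by $\theta$.
\end{proof}

\subsection{Compactness}

\begin{lemma} \label{lm:compact}
\begin{enumerate}
\item As $(c,c',z)$ ranges over all patterns on $S$, the structure $c$ stays in
a compact subset of $\cT(S)$.
\item The patterns for which $(c,c')$ lies in a given compact set form a
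compact set.
\end{enumerate}
\end{lemma}

Both parts follow from the fact that vertices cannot collide.

\begin{prop} \label{pr:ring}
Let $(c_n,c_n',z_n)$ be patterns. After passing to a subsequence, there are
M\"obius transformations $m_n$ such that $m_n\circ z_n$ converges pointwise to
an injective map.
\end{prop}

\begin{proof}
Normalize so that three given vertices are at $0,1,\infty$, and extract a
pointwise limit $z$. Suppose that a fibre $U=z^{-1}(p)$ has at least two
elements. So does its complement, and proposition \ref{pr:cut} provides a
finite set $F\subset\delta U$ with $w(F)>2\pi$.

Move $p$ to $\infty$. Along each edge of $F$, one end tends to $\infty$ and the
other stays bounded. Multiply $z_n$ by numbers tending slowly to $0$, so that
the first ends still tend to $\infty$ and the others tend to $0$. In the Klein
ball, all edges of $F$ now converge to the diameter from $0$ to $\infty$.

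Cut the closed convex hull of $z_n(\Vt)$ by the equatorial plane. The edges of
$F$ are distinct edges of this hull, so for large $n$ they give distinct
corners of a planar convex set. Euclidean and hyperbolic angles agree at the
centre of the ball, so the Euclidean exterior angles at these corners tend to
the $w(e)$. Their sum is at most $2\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of lemma \ref{lm:compact}]
Take a sequence of patterns, with representations $\rho_n$ and domains
$\Omega_n$, and apply proposition \ref{pr:ring}. Disks and M\"obius
transformations are determined by three points. So the normalized disks
converge to disks $D_f$, and each $m_n\rho_n(\gamma)m_n^{-1}$ converges to a
M\"obius transformation $\gamma_\infty$.

(1) Fix a point $p$ in some $D_f$, and let $\gamma\in\pi_1S$. A finite chain of
overlapping disks contains a path from $p$ to $\gamma_\infty p$, and a fixed
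neighbourhood of this path lies in $m_n\Omega_n$ for large $n$. By the Schwarz
lemma, $\gamma$ moves $p$ a bounded distance in the Poincar\'e metric of
$m_n\Omega_n$. So every closed curve has bounded length on the $c_n$, and a
subsequence of $(c_n)$ converges.

(2) Suppose that $(c_n,c_n')\to(c,c')$, and fix $o\in H^3$. For each $\gamma$,
the isometries $\rho_n(\gamma)$ move the points $m_n^{-1}o$ a bounded distance.
Since $\rho_{c,c'}$ contains two loxodromic elements with no common fixed
point, these points stay in a compact set. So $(m_n)$ is bounded, and we may
take $m_n$ to be the identity. The limit $z$ is injective and equivariant. The
disks $D_f$ have the right angles and cyclic orders, and they lie in
$\Omega_{c,c'}\setminus z(\Vt)$. By property \ref{pt:local}(3), each $z(v)$ has
a punctured neighbourhood in the Jordan domain $\Omega_{c,c'}$, so it belongs
to that domain. The limit is therefore a pattern.
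\end{proof}

\section{First order variation of the angles} \label{se:sign}

Taking all boundary components together gives a smooth map
$\theta:\cX(M)\to(\R/2\pi\Z)^E$. By (\ref{eq:vertex}), its differential takes
values in
$$ W=\Big\{a\in\R^E ~:~ \sum_{e\ni v}a_e=0 \mbox{ for all } v\in V\Big\}~. $$
These $|V|$ equations are independent, because a function on $V$ with opposite
values at the two ends of each edge vanishes on every triangle. Hence
$\dim W=|E|-|V|=2|V|-3\chi(\dr M)=\dim_\R\cX(M)$.

\begin{lemma} \label{lm:sign}
At every $x\in\cP(M)$, the differential $d\theta:T_x\cX(M)\to W$ is an
isomorphism. The image of the complex orientation does not depend on
$x\in\cP(M)$.
\end{lemma}

We will cut $P$ into polyhedra and add up one inequality for each.

\subsection{A decomposition into polyhedra}

\begin{prop} \label{pr:cells}
Let $x\in\cP(M)$. Then $P$ has a locally finite, $G$-invariant, face-to-face
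tiling by finitely many orbits of convex ideal polyhedra, each spanned by
finitely many of the points $z(v)$.
\end{prop}

\begin{proof}
Use the hyperboloid model in $\R^{3,1}$, with an auxiliary Euclidean norm.
Choose future null vectors $p_v$ over the points $z(v)$, equivariantly. Orbits
in $H^3$ accumulate only on $\Lambda$, which contains no vertex, so
$|p_v|\to\infty$ as $v$ leaves finite sets. Let $L$ be the set of linear forms
$\ell$ with $\ell(p_v)\geq1$ for all $v$. It is closed, non-empty and
$G$-invariant. Put $V(\ell)=\{v:\ell(p_v)=1\}$, and call the convex hull of
$z(V(\ell))$ the cell of $\ell$. We claim that there are $\kappa>0$ and a
finite set $V_0$ such that each $\ell\in L$ has a translate satisfying
\begin{equation} \label{eq:growth}
\ell(p_v)\geq\kappa|p_v|\geq2\qquad\mbox{for all } v\notin V_0~.
\end{equation}

The constants $\kappa_j>0$ below do not depend on $\ell$. Let $C_0\subset C$ be
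a compact set whose translates cover $C$. It lies in the interior of the cone
over $P$, on which $\ell\geq0$, so $\ell\geq\kappa_1|\ell|$ on $C_0$.
Evaluating at one $p_v$ gives $|\ell|\geq\kappa_2$. By invariance of $L$, the
number $m=\inf_C\ell$ is positive. Translate $\ell$ so that $\ell(y)\leq2m$ for
some $y\in C_0$. Each point of $\Lambda$ is the end of a ray
$s\mapsto e^{-s}y+(\sinh s)\,n$ contained in $C$, where $n$ is a null vector of
bounded norm. Taking $e^s=4$ gives
$$ \tfrac14\ell(y)+\tfrac{15}8\ell(n)\geq m\geq\tfrac12\ell(y)~. $$
Hence $\ell(n)\geq2\kappa_3|\ell||n|$ for future null vectors over $\Lambda$,
and $\ell(n)\geq\kappa_3|\ell||n|$ over a fixed neighbourhood of $\Lambda$.
This neighbourhood contains all but finitely many vertices, and the claim
follows.

So the cells have finitely many vertices and form finitely many orbits. They
are locally finite, by proper discontinuity off $\Lambda$. The form
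$\ell'-\ell$ is non-negative on the cell of $\ell$ and non-positive on that of
$\ell'$. These cells therefore meet along the common face spanned by
$V(\ell)\cap V(\ell')$.

Finally, let $y$ be an interior point of $P$. The function $\ell\mapsto\ell(y)$
is positive and proper on $L$, so it has a minimum at some $\ell$. If $y$ were
not in the cell of $\ell$, there would be a linear form $\mu$ with $\mu(y)<0$
and $\mu(p_v)\geq0$ on $V(\ell)$. By (\ref{eq:growth}), $\ell+s\mu\in L$ for
small $s>0$, contradicting minimality. So the cells cover the interior of $P$,
and by local finiteness those of dimension three tile $P$.
\end{proof}

\subsection{A cross-ratio identity}

Let $x\in\cP(M)$ and $\zeta\in T_x\cX(M)$. A dot denotes the derivative along
$\zeta$. Near $x$, lift the points $z(v)$ to vectors $s_v\in\C^2$, defined up
to sign, equivariantly and holomorphically. For distinct vertices $u,v$ of
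$\dr\Mt$, let $\lambda_{uv}\in\C$ be the logarithmic derivative of
$\det(s_u,s_v)$ along $\zeta$. It is symmetric in $u,v$, invariant under
$\pi_1M$, and complex linear in $\zeta$. For an oriented triangle with vertices
labelled $1,2,3$, set
$$ B(123)=\im\big(\overline{\lambda_{12}}\lambda_{23}
+\overline{\lambda_{23}}\lambda_{31}+\overline{\lambda_{31}}\lambda_{12}\big)~. $$
This changes sign with the orientation. We extend $B$ additively to sums of
triangles.

On a closed, oriented, triangulated surface $\Sigma$, define an operator $K$ on
functions of the edges by
$$ (Ka)_{12}=a_{13}+a_{24}-a_{23}-a_{14}~, $$
where $123$ and $214$ are the triangles along the edge $12$. For real $a,b$, a
triangle with successive sides $e_1,e_2,e_3$ contributes
$\sum_j(a_{e_j}b_{e_{j+1}}-b_{e_j}a_{e_{j+1}})$ to the scalar product
$\langle b,Ka\rangle$. So $K$ is skew-symmetric. Together with the expression
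of the cross-ratio by determinants, this gives
\begin{equation} \label{eq:K}
B(\Sigma)=\langle\im\lambda,K\re\lambda\rangle~,\qquad
(K\lambda)_e=\dot X_e/X_e~.
\end{equation}

We orient each face of a convex ideal polyhedron as we did for $P$, by the disk
at infinity which it faces.

\begin{prop} \label{pr:positive}
The value of $B$ on a planar ideal polygon, with vertices among the $z(v)$,
does not depend on its triangulation. If $Q$ is a convex ideal polyhedron with
vertices among the $z(v)$, then $B(\dr Q)\geq0$. Equality implies that the
velocities of the vertices of $Q$ are given by a single M\"obius vector field.
\end{prop}

\begin{proof}
Take four distinct vertices with cross-ratio $X$, and apply (\ref{eq:K}) to the
surface $\Sigma$ with faces $123$, $214$, $324$, $134$. Put
$$ \mu_1=\lambda_{12}+\lambda_{34}~,\quad \mu_2=\lambda_{23}+\lambda_{14}~,\quad
\mu_3=\lambda_{13}+\lambda_{24}~. $$
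On these three pairs of opposite edges, $K\lambda$ takes the values
$\xi_1=\mu_3-\mu_2$, $\xi_2=\mu_1-\mu_3$ and $\xi_3=-\xi_1-\xi_2$. The
cross-ratios at the edges $12$ and $23$ are $X$ and $-1-1/X$, so
$\xi_1=\dot X/X$ and $\xi_2=-\xi_1/(1+X)$. Therefore
\begin{equation} \label{eq:tetra}
B(\Sigma)=\sum_j\im\mu_j\,\re\xi_j=\im\big(\overline{\xi_1}\xi_2\big)
=\frac{|\dot X|^2}{|X(1+X)|^2}\,\im X~.
\end{equation}

For four points on a circle this vanishes, so flipping a diagonal of a planar
polygon does not change $B$. This is the first assertion.

Now cut $Q$ into tetrahedra by coning from a vertex. The interior triangles
cancel, so $B(\dr Q)$ is the sum of the terms (\ref{eq:tetra}). For each
tetrahedron, $\arg X$ is an exterior dihedral angle, by the computation of
property \ref{pt:local}(1). So $\im X>0$, and $B(\dr Q)\geq0$. In case of
equality all the $\dot X$ vanish, and each tetrahedron moves by a M\"obius
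vector field. Adjacent tetrahedra share three vertices, so these fields agree.
\end{proof}

\begin{proof}[Proof of lemma \ref{lm:sign}]
Sum $B(\dr Q)$ over one polyhedron $Q$ from each orbit of proposition
\ref{pr:cells}. The group $G$ is torsion-free, so it acts freely on the
polyhedra and on their faces. The interior faces cancel in pairs, and the
others subdivide the faces of $\sigma$. By proposition \ref{pr:positive},
$$ B(\tau)=\sum_QB(\dr Q)\geq0~. $$
If equality holds, all vertices move by the same M\"obius vector field, since
adjacent polyhedra share at least three vertices. By equivariance $[\rho_c]$ is
then stationary, so $\dot c=0$ by theorem \ref{tm:AB}. The field is thus
$G$-invariant, hence zero, and $\zeta=0$.

Let $K$ be the operator of $\tau$. Since it is skew-symmetric,
$\omega(Kb,Ka)=\langle b,Ka\rangle$ is a well-defined skew form on its image,
which depends only on $\tau$. By (\ref{eq:K}), $d\theta(\zeta)=K\im\lambda$ and
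$d\theta(i\zeta)=K\re\lambda$, so
$$ \omega\big(d\theta(\zeta),d\theta(i\zeta)\big)=B(\tau)>0
\qquad\mbox{for all }\zeta\neq0~. $$
Hence $d\theta$ is injective, and by dimension it is an isomorphism onto $W$.
The skew forms which are positive on all pairs $(\zeta,i\zeta)$ are
non-degenerate, and they make up a convex set containing the standard K\"ahler
form. Their top exterior powers thus all define the complex orientation. So
$d\theta$ sends this orientation to the one defined by $\omega$ on $W$.
\end{proof}

\section{Proof of the main theorem} \label{se:proof}

By proposition \ref{pr:dict} and lemma \ref{lm:nec}, it remains to show that
$\cP(M)$ has exactly one element.

Identify each $\cT(\overline{S_i})$ homeomorphically with a vector space. For
$x=(c,z)\in\cX(M)$ and $t\in[0,1]$, define a configuration on $S_i$ by
$$ x_i^t=\big(c_i,~(1-t)\,\overline{c_i}+t\,c_i'(c),~z_i^t\big)~, $$
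where $z_i^t$ is the image of $z_i$ under the equivariant conformal map between
the two domains with quotient $c_i$. Then $x_i^1=x_i$, while
$x\mapsto(x_i^0)_i$ is a homeomorphism from $\cX(M)$ onto the product of the
spaces of fuchsian configurations. Let
$$ Z=\{(t,x)\in[0,1]\times\cX(M) ~:~ \mbox{every } x_i^t
\mbox{ is a pattern}\}~. $$

The set $Z$ is compact. Indeed, by lemma \ref{lm:compact}(1), $c$ stays in a
compact set, and therefore so do the second entries of the $x_i^t$. Lemma
\ref{lm:compact}(2) then applies, and $x$ is recovered continuously from the
$x_i^t$.

On a small neighbourhood $\cU$ of $Z$, the difference $(\theta(x_i^t))_i-w$ has
a continuous lift $h(t,x)\in\R^E$ close to $0$. By (\ref{eq:vertex}) and
condition (1), $h$ takes values in $W$. By lemma \ref{lm:open}, we can shrink
$\cU$ so that $h^{-1}(0)=Z$. So the maps $h(0,\cdot)$ and $h(1,\cdot)$ to $W$
have the same degree over $0$.

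At $t=0$ there is exactly one zero, by lemma \ref{lm:fuchs}. We check that
$h(0,\cdot)$ is injective near it. A fuchsian configuration on $S_i$, together
with its mirror image in the limit circle, is a point of
$\cX(S_i\times[0,1])$, where both boundary components carry the given $\sigma$,
$\tau$ and $w$. This doubling is continuous and injective, it sends the pattern
into $\cP(S_i\times[0,1])$, and the angle map of the double is
$(\theta,\theta)$. Lemma \ref{lm:sign}, applied to $S_i\times[0,1]$, gives the
local injectivity. By invariance of domain $h(0,\cdot)$ is a homeomorphism near
its zero, and the degree is $\pm1$.

At $t=1$ the zeros are the points of $\cP(M)$. By lemma \ref{lm:sign} they are
non-degenerate and all have the same sign. Their number is therefore $1$, and
theorem \ref{tm:main} is proved. \qed

\section{Concluding remarks} \label{se:end}

\subsection{Non-orientable manifolds}

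If $M$ is not orientable, let $z$ be the solution for its orientation cover.
For an orientation-reversing $\gamma\in\pi_1M$, the map
$v\mapsto\overline{z(\gamma v)}$ is again a solution. By uniqueness it differs
from $z$ by a M\"obius transformation. So the whole of $\pi_1M$ acts on $P$ by
isometries, and $z$ is equivariant. Proposition \ref{pr:dict} then gives
theorem \ref{tm:main} for $M$, once theorem \ref{tm:W} is replaced by the same
statement for $P^2$-irreducible manifolds \cite{heil,hatcher}.

\subsection{Compressible boundary}

Incompressibility makes the boundary groups quasi-fuchsian. This is what lets
us reach the fuchsian case through patterns which are embedded in the sphere,
and proposition \ref{pr:ring} depends on that embedding.

\begin{question}
When $\dr M$ is compressible, can the degree still be computed by a homotopy
which keeps $\sigma$ and $w$ fixed?
\end{question}

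\end{document}
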